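\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\con}{con}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PP}{\mathscr{P}}

\title{Well-connected representable matroids are $h^*$-unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Loera, Haws and K\"oppe conjectured that base polytopes of matroids are Ehrhart positive and have unimodal $h^*$-vectors. Ferroni refuted the first assertion, and the second is open. We prove the second for every connected representable matroid whose base polytope has codegree times covering radius at most a small constant times its dimension. It follows that the conjecture holds for all but finitely many $3$-connected planar graphs. The same is true on every fixed surface and for every bound on the degree, and the conjecture also holds for all large representable matroids on $n$ elements with connectivity at least $\sqrt n\log^4n$. The proof rests on a positivity property shared by all connected representable matroids: the $h^*$-polynomial is a nonnegative combination of polynomials $z^a(1+z)^b(1-z)^m$, with coefficients governed by Schur classes and by peaks of standard Young tableaux.
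\end{abstract}

\maketitle

\section{Introduction}

Let $\PP\subseteq\mathbb R^n$ be a lattice polytope of dimension $d$. By a theorem of Ehrhart \cite{ehrhart}, the number $\ehr(\PP,t)$ of lattice points in $t\PP$ depends polynomially on $t$. Equivalently,
\[
\sum_{t\ge0}\ehr(\PP,t)\,z^t=\frac{h^*(z)}{(1-z)^{d+1}},\qquad h^*(z)=h_0+h_1z+\cdots+h_dz^d .
\]
The $h_i$ are nonnegative integers and form the \emph{$h^*$-vector} of $\PP$. We call a matroid \emph{$h^*$-unimodal} when the $h^*$-vector of its base polytope first weakly increases and then weakly decreases.

De Loera, Haws and K\"oppe \cite[Conjecture 2]{deloera} made two predictions about base polytopes. One was that their Ehrhart polynomials have positive coefficients. Ferroni \cite{ferroni} showed that this is false, and Li and Shao \cite{lishao} recently showed that it is true for positroids. The other prediction has not been decided.

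\begin{conj}[\cite{deloera}]\label{conj}
Every matroid is $h^*$-unimodal.
\end{conj}

Two statements that would have implied it failed in 2026. Fu \cite{fu} disproved the conjecture of Ferroni \cite{ferroni2} that these $h^*$-polynomials are real-rooted. Ferroni \cite{ferroni3} disproved the conjecture that all polytopes with the integer decomposition property have unimodal $h^*$-vectors.

The known positive cases are rather special. They include minimal matroids \cite{ferroni2}, matroids of rank or corank two \cite{fu}, wheels and whirls \cite{caofu}, and Gorenstein base polytopes, by \cite{brunsromer} and \cite{backmanliu}. Nill \cite{nill} proved real-rootedness for lattice polytopes of very large width, but base polytopes have width one. For arbitrary matroids, the second half of the $h^*$-vector is under control. This follows from the regular unimodular triangulation of Backman and Liu together with a result of Athanasiadis, also due to Hibi and Stanley.

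\begin{teo}[\cite{backmanliu}, {\cite[Theorem 1.3]{athanasiadis}}]\label{half}
If the base polytope of a matroid has dimension $d$, then $h_{\lfloor(d+1)/2\rfloor}\ge\cdots\ge h_{d-1}\ge h_d$.
\end{teo}

We do not settle Conjecture \ref{conj} in full. We prove it for broad classes of matroids for which no formula for the Ehrhart polynomial is known.

\subsection*{Outline and main results}

The \emph{codegree} of a lattice polytope $\PP$ is the least positive integer $q$ such that $q\PP$ has a lattice point in its relative interior. Its \emph{covering radius} is the least real $\mu$ such that the lattice translates of $\mu\PP$ cover its affine span. Section \ref{sec:two} collects what we need about these invariants, and Section \ref{sec:three} contains three estimates on peaks of tableaux.

In Section \ref{sec:four} we prove the positive expansion of the $h^*$-polynomial mentioned in the abstract, and in Section \ref{sec:five} we bound its coefficients. Section \ref{sec:six} is devoted to the main result.

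\begin{teo}\label{main}
There is an absolute constant $c>0$ with the following property. Let $\M$ be a connected matroid, representable over some field, whose base polytope has dimension $d\geq1$, codegree $q$ and covering radius $\mu$. If
\[ q\mu\le cd, \]
then $\M$ is $h^*$-unimodal, and its $h^*$-vector has a maximum within distance $\sqrt d$ of $d/2$.
\end{teo}

In Section \ref{sec:seven} we verify the hypothesis under purely combinatorial conditions. All graphs there are simple.

\begin{teo}\label{graphs}
For each $t$, all but finitely many $3$-connected graphs with no $K_{3,t}$ minor have an $h^*$-unimodal cycle matroid. So do all but finitely many $3$-connected graphs whose maximum degree is at most $\sqrt n/\log^4n$, where $n$ is the number of edges.
\end{teo}

The first assertion covers planar graphs and, more generally, the graphs on any fixed surface.

\begin{teo}\label{connected}
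For $n$ sufficiently large, every $k$-connected representable matroid on $n$ elements with $k\ge\sqrt n\log^4n$ is $h^*$-unimodal.
\end{teo}

Section \ref{sec:eight} describes what remains open.

\section{Matroid polytopes and covering radii}\label{sec:two}

We follow Oxley \cite{oxley} for matroid terminology. Throughout, $\M$ is a connected matroid on $E=\{1,\ldots,n\}$, with $n=d+1\ge2$. Writing $x(S)=\sum_{e\in S}x_e$, its base polytope is
\[
\PP=\{x\in\mathbb R^n: x(E)=\rk(E),\ x(S)\le\rk(S)\text{ for all }S\subseteq E\},
\]
and it has dimension $d$. Volumes and covering radii refer to the lattice $\Lambda=\{x\in\mathbb Z^n:x(E)=0\}$. We put $V=d!\operatorname{vol}(\PP)=h^*(1)$ and $\ehr(t)=\ehr(\PP,t)$, and we write $q$ and $\mu$ for the codegree and the covering radius of $\PP$.

\begin{lema}\label{cover}
We have $\mu\ge1$ and $q\le\mu+1$. For every integer $t\ge0$,
\[ \ehr(t)\le \frac{V}{d!}(t+\mu)^d. \]
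\end{lema}

\begin{proof}
The first coordinate maps $\Lambda$ onto $\mathbb Z$ and $\PP$ onto $[0,1]$, so $\mu\ge1$. If $t>\mu$ is an integer, the relative interior of $t\PP$ contains a translate of $\mu\PP$, and hence a lattice point. Finally, $\mu\PP$ contains a measurable fundamental domain $\Omega$ for $\Lambda$. The sets $x+\Omega$, for $x\in t\PP\cap\mathbb Z^n$, are disjoint, have volume one, and lie in $(t+\mu)\PP$.
\end{proof}

The next lemma controls the beginning of the $h^*$-vector. It uses Petridis's proof \cite{petridis} of Pl\"unnecke's inequality, in the linear form due to Lecouvey \cite{lecouvey}. We include the short argument.

\begin{lema}\label{start}
If $\mu\le d/100$, then $h_{i-1}\le h_i$ for $1\le i\le d/6$.
\end{lema}

\begin{proof}
Put $H_j=h_0+\cdots+h_j$. The Ehrhart ring $R$ of $\PP$ over $\mathbb C$ is a Cohen--Macaulay domain \cite{hochster}, generated in degree one \cite{white}. Choose a linear system of parameters $f_0,\ldots,f_d$. Then $R$ is free over $\mathbb C[f_0,\ldots,f_d]$, with $h_j$ basis elements in degree $j$. Inside the fraction field of $R$, let $\mathbb K=\mathbb C(f_1/f_0,\ldots,f_d/f_0)$, and let $U$ be the $\mathbb K$-span of $R_1/f_0$. The product of two $\mathbb K$-subspaces will mean the span of all products of their elements. Then $U^j$ is spanned by $R_j/f_0^j$, so $\dim_{\mathbb K}U^j=H_j$.

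Choose a nonzero subspace $X\subseteq U^{i-1}$ minimizing $\rho=\dim XU/\dim X$. Thus $\rho\le H_i/H_{i-1}$. We claim that
\[ \dim XUC\le\rho\dim XC \]
for every finite-dimensional subspace $C$, and we use induction on $\dim C$. Write $C=C'\oplus\mathbb Kc$ and let $Y=\{x\in X:xc\in XC'\}$. Then $\dim XC=\dim XC'+\dim X-\dim Y$ and $YUc\subseteq XUC'$. Since $\dim YU\ge\rho\dim Y$, we get
\[
\dim XUC\le\dim XUC'+\dim XU-\dim YU\le\rho\dim XC .
\]

Applying the claim $d$ times gives $V=\dim U^d\le\dim XU^d\le\rho^dH_{i-1}$. On the other hand, by Lemma \ref{cover},
\[
H_{i-1}\le\ehr(i-1)\le V\left(\frac{e(i+\mu)}{d}\right)^d\le2^{-d}V .
\]
Hence $\rho\ge2$, and so $h_i=H_i-H_{i-1}\ge H_{i-1}\ge h_{i-1}$.
\end{proof}

\section{Peaks of standard Young tableaux}\label{sec:three}

Our references for symmetric functions are \cite{macdonald,stanley}. Let $\lambda$ be a partition of $\ell$, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. An entry $i$ of such a tableau $T$ is a \emph{descent} if $i+1$ lies in a lower row. It is a \emph{peak} if $i\ge2$, $i$ is a descent, and $i-1$ is not. Write $p(T)$ for the number of peaks and, for $\ell\ge1$, put
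\[ N(T)=\ell-1-2p(T). \]

For an integer $t\ge0$ let
\[
S_\lambda(t)=\sum_{\nu\subseteq\lambda}s_\nu(1^t)\,s_{\lambda'/\nu'}(1^t)\ \ge 0.
\]
The two Cauchy identities give
\begin{equation}\label{cauchy}
\prod_j\left(\frac{1+\xi_j}{1-\xi_j}\right)^t=\sum_\lambda S_\lambda(t)\,s_\lambda(\xi).
\end{equation}
Stembridge's descent-to-peak map sends $s_\lambda$ to a sum of peak functions, one for each standard tableau, and $S_\lambda(t)$ is the value of that sum at $1^t$. His formula for enriched order polynomials \cite[Section 3 and Theorem 4.1]{stembridge} therefore reads, for $\ell\ge1$,
\begin{equation}\label{peak}
2^{-\ell}\sum_{t\ge0}S_\lambda(t)z^t=\frac1{(1-z)^{\ell+1}}\sum_T z^{p(T)+1}\left(\frac{1+z}2\right)^{N(T)} .
\end{equation}

The point of the following estimates is that they hold for every shape.

\begin{lema}\label{tableaux}
Let $T$ be a uniformly random standard tableau of shape $\lambda\vdash\ell\ge1$.
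\begin{enumerate}
\item[(a)] $\mathbb E\,N(T)\ge(\ell-2)/3$.
\item[(b)] $\mathbb E\,y^{N(T)}\le\bigl(1-\frac{1-y}6\bigr)^{\lfloor\ell/5\rfloor}$ for $0\le y\le1$.
\item[(c)] $S_\lambda(t)\ge f^\lambda(t-\sqrt\ell)^\ell/\ell!$ for every integer $t\ge\sqrt\ell$.
\end{enumerate}
\end{lema}

\begin{proof}
We use twice the following consequence of the Littlewood--Richardson rule. The descent set of a uniformly random standard tableau of a skew shape is distributed as a mixture of the corresponding distributions for straight shapes.

(a) We may assume $\ell\ge3$. Exactly one standard tableau of size three has a peak, and its shape is $(2,1)$. So each $i\in\{2,\ldots,\ell-1\}$ is a peak with probability
\[
\frac{\langle s_\lambda,s_{21}s_1^{\ell-3}\rangle}{f^\lambda}=\frac{1-\chi}3,
\]
where $\chi$ is the normalized character of $\lambda$ at a $3$-cycle. By Frobenius's formula, the sum of the squares of the contents of $\lambda$ is $\binom\ell2+\frac13\ell(\ell-1)(\ell-2)\chi$. This is nonnegative, so $\chi\ge-\frac3{2(\ell-2)}$. Hence $\mathbb E\,p(T)\le\frac{\ell-2}3+\frac12$, which is (a).

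(b) The number of $i\in\{2,\ldots,\ell-1\}$ for which $i-1$ and $i$ are both descents or both non-descents is at most $N(T)$. Split the first $5\lfloor\ell/5\rfloor$ entries into consecutive blocks of five, and condition on the skew shapes that the blocks occupy. The blocks are then independent and uniform. Every partition of five has at most six standard tableaux, and one of them has $1,2,3$ in a single row or a single column. Thus each block contributes such an index $i$ with probability at least $1/6$.

(c) Let $D\le\sqrt\ell$ be the side of the Durfee square of $\lambda$. Let $\nu$ consist of the first $D$ rows of $\lambda$, and $\eta$ of the remaining rows. Then $S_\lambda(t)\ge s_\nu(1^t)s_{\eta'}(1^t)$. Both $\nu$ and $\eta'$ have at most $D$ rows, so the hook-content formula bounds this product below by
\[
\frac{f^\nu f^\eta}{|\nu|!\,|\eta|!}(t-D)^\ell .
\]
Finally, $f^\lambda\le\binom{\ell}{|\nu|}f^\nu f^\eta$.
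\end{proof}

\section{A positive expansion of the $h^*$-polynomial}\label{sec:four}

From now until the end of Section \ref{sec:six}, $\M$ is representable over a field, which we may take to be algebraically closed.

\subsection{The permutohedral variety}

We recall the setting of Berget, Eur, Spink and Tseng \cite{best}. Let $X$ be the permutohedral variety of dimension $d$. Its torus-fixed points are indexed by the permutations $\sigma$ of $E$. An equivariant class $f$ restricts at $\sigma$ to a polynomial $f_\sigma$ in $u_1,\ldots,u_n$, and
\begin{equation}\label{local}
\int_Xf=\left.\sum_\sigma\frac{f_\sigma}{\prod_{i=1}^d(u_{\sigma(i)}-u_{\sigma(i+1)})}\right|_{u=0}.
\end{equation}

A lattice generalized permutohedron $Q$ has a vertex $v_\sigma$ maximizing the linear functionals whose coefficients decrease along $\sigma$. It defines a base-point-free divisor class $[Q]$ with $[Q]_\sigma=\langle v_\sigma,u\rangle$. Intersection numbers of these classes are normalized mixed volumes. For the standard simplex $\Delta$ put $\alpha=[\Delta]$ and $\beta=[-\Delta]$, so that $\alpha_\sigma=u_{\sigma(1)}$ and $\beta_\sigma=-u_{\sigma(n)}$.

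A representation of $\M$ gives a morphism from $X$ to a Grassmannian. The pullback $\mathscr E$ of the dual tautological subbundle is globally generated. At $\sigma$, its Chern roots $\xi_j$ are the $u_e$ with $e$ in the lexicographically first basis $B_\sigma$ of $\M$. In particular $c_1(\mathscr E)=[\PP]$. For a partition $\lambda$ with $|\lambda|\le d$, define
\[
w_\lambda=\sum_{a+b=d-|\lambda|}\int_Xs_\lambda(\xi)\,\alpha^a\beta^b .
\]
Schur classes of a globally generated bundle have nonnegative degree on every subvariety of the matching dimension \cite[Example 12.1.7]{fulton}. Therefore
\begin{equation}\label{positive}
w_\lambda\ge0 .
\end{equation}

\subsection{The expansion}

For $0\le m<d$ and $N\ge0$ put
\[
W_{m,N}=\sum_{\lambda\vdash d-m}w_\lambda\cdot\#\{T\text{ of shape }\lambda:N(T)=N\}\ \ge0.
\]
This vanishes unless $d-1-m-N$ is even and nonnegative. For such $m$ and $N$ let
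\[
g_{m,N}(z)=z^{(d+1-m-N)/2}\left(\frac{1-z}2\right)^m\left(\frac{1+z}2\right)^N .
\]

\begin{teo}\label{expansion}
For every connected representable matroid and every integer $t\geq 0$,
\begin{equation}\label{ehrexp}
\ehr(t)=2^{-d}\sum_{|\lambda|\le d}w_\lambda S_\lambda(t).
\end{equation}
Moreover,
\begin{equation}\label{hexp}
h^*(z)=(1-z)^d+\sum_{m=0}^{d-1}\sum_NW_{m,N}\,g_{m,N}(z).
\end{equation}
\end{teo}

\begin{proof}
Brion's formula for generalized permutohedra (see \cite{postnikov,best}) gives
\[
\sum_{x\in t\PP\cap\mathbb Z^n}y^x=\sum_\sigma\frac{\prod_{e\in B_\sigma}y_e^t}{\prod_{i=1}^d(1-y_{\sigma(i+1)}/y_{\sigma(i)})}.
\]
We substitute $y_e=(1+u_e/2)/(1-u_e/2)$. This is a symmetric version of the substitution behind the exceptional isomorphism of \cite{best}. Since
\[
1-\frac{y_j}{y_i}=\frac{u_i-u_j}{(1+u_i/2)(1-u_j/2)},
\]
the right-hand side becomes
\[
\prod_{e\in E}\Bigl(1-\frac{u_e^2}4\Bigr)\sum_\sigma
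\frac{\prod_{e\in B_\sigma}y_e^t}{(1-u_{\sigma(1)}/2)(1+u_{\sigma(n)}/2)\prod_{i=1}^d(u_{\sigma(i)}-u_{\sigma(i+1)})}.
\]
Setting $u=0$ and using \eqref{local}, we obtain
\[
\ehr(t)=\int_X\frac1{(1-\alpha/2)(1-\beta/2)}\prod_j\left(\frac{1+\xi_j/2}{1-\xi_j/2}\right)^t .
\]
Now \eqref{ehrexp} follows from \eqref{cauchy}. Taking $t=0$ shows that $w_\varnothing=2^d$. Multiply \eqref{ehrexp} by $(1-z)^{d+1}z^t$ and sum over $t$. The empty partition contributes $(1-z)^d$, and by \eqref{peak} the others contribute the double sum in \eqref{hexp}.
\end{proof}

Let $W_m=\sum_{\lambda\vdash d-m}w_\lambda f^\lambda$. Then $W_m=\sum_NW_{m,N}$ for $m<d$, and $W_d=2^d$. Since $s_1^\ell=\sum_{\lambda\vdash\ell}f^\lambda s_\lambda$,
\begin{equation}\label{mixed}
W_m=\sum_{a+b=m}\int_X[\PP]^{d-m}\alpha^a\beta^b,\qquad\text{and in particular}\quad W_0=V.
\end{equation}

\begin{ej}
For $\U_{2,4}$ we have $d=3$. The nonzero weights are $W_{0,2}=W_{0,0}=2$, $W_{1,1}=8$ and $W_{2,0}=10$. Formula \eqref{hexp} reads
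\[
(1-z)^3+\tfrac12z(1+z)^2+2z^2+2z(1-z^2)+\tfrac52z(1-z)^2=1+2z+z^2 .
\]
\end{ej}

The terms with $m=0$ are binomial distributions with a common center, so their sum is unimodal. Our task is to show that the other terms do not destroy this.

\section{Bounding the weights}\label{sec:five}

By Lemma \ref{cover}, the hypothesis $q\mu\le cd$ forces both $\mu\le cd$ and $d\ge1/c$. So by taking $c$ small we may assume that $d$ is as large as we like.

\begin{prop}\label{weights}
For every $\kappa\in(0,1)$ there is $c>0$ such that $q\mu\le cd$ implies
\[
W_m\le V\bigl(\kappa\sqrt{d/m}\bigr)^m\qquad\text{for }1\le m\le d .
\]
\end{prop}

\begin{proof}
Put $\varepsilon=\kappa/(2e^3)$. We distinguish three ranges of $m$.

\emph{Case 1: $m\le\mu^2/(\varepsilon^2d)$.} Let $x$ be an interior lattice point of $q\PP$. Then $x(S)\le q\rk(S)-1$ for all proper nonempty $S$, so $x+(\Delta-\Delta)\subseteq q\PP$. By \eqref{mixed} and the monotonicity of mixed volumes,
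\[
W_m\le\int_X[\PP]^{d-m}(\alpha+\beta)^m\le q^mV .
\]
Here $\mu\ge\varepsilon\sqrt{md}$. Hence $q\le cd/\mu\le\varepsilon\sqrt{d/m}$ as soon as $c\le\varepsilon^2$.

\emph{Case 2: $\mu^2/(\varepsilon^2d)<m\le\varepsilon^4d$.} Put $s=\varepsilon^{-1}\sqrt{m/d}$ and $u=s/2$. Then $s\le1$, $\mu s\le m$ and $ds^4\le m$. All terms of \eqref{hexp} are nonnegative at $z=e^{-s}$, and
\[ e^{(d+1)u}g_{m,N}(e^{-s})=(\sinh u)^m(\cosh u)^N. \]
So Jensen's inequality and Lemma \ref{tableaux}(a) give
\[
e^{(d+1)u}h^*(e^{-s})\ge W_m(\sinh u)^m(\cosh u)^{(d-m-2)/3}.
\]
On the other hand, Lemma \ref{cover} and comparison with an integral give
\[
e^{(d+1)u}h^*(e^{-s})=(2\sinh u)^{d+1}\sum_{t\ge0}\ehr(t)e^{-st}\le Ve^{(\mu+1)s}\left(\frac{\sinh u}u\right)^{d+1}.
\]
We have $\log(\sinh u/u)\le u^2/6$ and $\log\cosh u\ge u^2/2-u^4/12$. Consequently
\[
W_mu^m\le V\exp\Bigl((\mu+1)s+\frac{(m+3)u^2}6+\frac{du^4}{36}\Bigr)\le Ve^{3m}.
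\]
This is the desired bound, because $e^3/u=\kappa\sqrt{d/m}$.

\emph{Case 3: $m>\varepsilon^4d$.} Let $t=\lceil\mu+2\sqrt d\rceil$ and $\tau=t-\sqrt d$. Then $t+\mu\le2\tau$ and $\tau\le3\sqrt c\,d$. All terms of \eqref{ehrexp} are nonnegative, so Lemmas \ref{tableaux}(c) and \ref{cover} give
\[
2^{-d}W_m\frac{\tau^{d-m}}{(d-m)!}\le\ehr(t)\le\frac V{d!}(2\tau)^d .
\]
As $d!/(d-m)!\ge(d/e)^m$, it follows that
\[
W_m\le V4^d\left(\frac{e\tau}d\right)^m\le V\bigl(3e\cdot4^{1/\varepsilon^4}\sqrt c\bigr)^m .
\]
This is at most $V\kappa^m$ when $c$ is small enough.
\end{proof}

Write $\|g\|$ for the largest absolute value of a coefficient of a polynomial $g$. For $k\in\{1,2\}$ and $m<d$, put
\[
R_m^{(k)}=\sum_NW_{m,N}\,\|(1-z)^kg_{m,N}\|,\qquad R_d^{(k)}=\|(1-z)^{d+k}\| .
\]

\begin{prop}\label{errors}
There is an absolute constant $A$ such that, whenever $d\ge20$ and the conclusion of Proposition \ref{weights} holds,
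\[
R_m^{(k)}\le V(A\kappa)^m\,d^{-(k+1)/2}\qquad\text{for }1\le m\le d,\ k\in\{1,2\}.
\]
\end{prop}

\begin{proof}
If $m>d/2$, then $R_m^{(k)}\le4W_m\le4V(\sqrt2\kappa)^m$, and $d^{3/2}\le 8^m$.

Suppose that $m\le d/2$, so that $\lfloor(d-m)/5\rfloor\ge d/20$. For $z=e^{i\theta}$ with $|\theta|\le\pi$ we have
\[ |(1-z)^kg_{m,N}(z)|\le|\theta|^{m+k}\cos(\theta/2)^N,\qquad 1-\cos(\theta/2)\ge\theta^2/\pi^2. \]
By Fourier inversion and Lemma \ref{tableaux}(b),
\[
R_m^{(k)}\le\frac{W_m}{2\pi}\int_{-\infty}^\infty|\theta|^{m+k}e^{-d\theta^2/(120\pi^2)}\,d\theta
=\frac{W_m}{2\pi}\,\Gamma\Bigl(\frac{m+k+1}2\Bigr)\Bigl(\frac{120\pi^2}d\Bigr)^{(m+k+1)/2}.
\]
This is at most $W_m(Cm/d)^{m/2}d^{-(k+1)/2}$ for an absolute constant $C$. Now insert the bound on $W_m$.
\end{proof}

\section{The proof of unimodality}\label{sec:six}

Far from its center, each term of \eqref{hexp} is increasing. This is a standard fact about the extreme zeros of Krawtchouk polynomials.

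\begin{lema}\label{kraw}
If $1\le a\le r$ and $r-2k\ge2\sqrt{ar}$, then $[z^k](1-z)^a(1+z)^{r-a}\ge0$.
\end{lema}

\begin{proof}
We may assume $k\ge0$. Put $y=r-2k$ and $p_j=[z^j](1-z)^k(1+z)^{r-k}$. By the symmetry of Krawtchouk polynomials, the coefficient in question is $\binom rk\binom ra^{-1}p_a$. We have $p_0=1$, $p_1=y$ and
\[ (j+1)p_{j+1}=yp_j-(r-j+1)p_{j-1}. \]
Since $y^2\ge4ar$, induction gives $(j+1)p_{j+1}\ge\frac y2p_j>0$ for all $j<a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $C_1,C_2,\ldots$ below are positive and absolute. We choose $\kappa$ small in terms of them, with $A\kappa\le1/2$. We then choose $c\le1/100$ so that Proposition \ref{weights} applies and $d\geq 1/c$ is large.

For an index $i\ge1$ put
\[
D_i=h_i-h_{i-1}=[z^i](1-z)h^*(z),\qquad x=\frac{d+2}2-i .
\]
Theorem \ref{half} says that $D_i\le0$ when $x\le0$. We shall prove:
\begin{enumerate}
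\item[(i)] $D_i<D_{i-1}$ when $0<x\le\sqrt d/50$;
\item[(ii)] $D_i\ge0$ when $x\ge\sqrt d/50$.
\end{enumerate}
These three facts imply both assertions of the theorem.

\smallskip
\emph{The main term.} Let $G(z)=\sum_NW_{0,N}g_{0,N}(z)=\sum_iG_iz^i$, and write $b_r(y)=2^{-r}\binom r{r/2-y}$. The usual entropy bound for binomial coefficients gives
\begin{equation}\label{binomial}
b_r(y)\ge(2r)^{-1/2}e^{-4y^2/r}\qquad\text{for }|y|\le r/2 .
\end{equation}
A direct computation, with $y=x+\frac12$, gives
\begin{align}
[z^i](1-z)g_{0,N}&=\frac{4x}{N+1}\,b_{N+1}(x),\label{first}\\
[z^i](1-z)^2g_{0,N}&=\frac{4(4y^2-N-2)}{(N+1)(N+2)}\,b_{N+2}(y).\label{second}
\end{align}
Only values $N\le d-1$ occur. By Markov's inequality and Lemma \ref{tableaux}(b) at the point $1/2$,
\begin{equation}\label{tail}
\sum_{N<d/100}W_{0,N}\le V2^{d/100}(11/12)^{\lfloor d/5\rfloor}\le Ve^{-d/100}.
\end{equation}
In particular, the terms with $N\ge d/100$ have total weight at least $V/2$.

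\smallskip
\emph{Proof of (i).} If $N\ge d/100$, then $4y^2\le d/400\le N/4$. By \eqref{binomial}, the right-hand side of \eqref{second} is then at most $-C_1d^{-3/2}$. Using \eqref{hexp}, \eqref{tail} and Proposition \ref{errors}, we find
\[
D_i-D_{i-1}=[z^i](1-z)^2h^*(z)\le V\Bigl(-\tfrac12C_1d^{-3/2}+4e^{-d/100}+2A\kappa\,d^{-3/2}\Bigr).
\]
This is negative for small $\kappa$ and large $d$.

\smallskip
\emph{Proof of (ii).} By Lemma \ref{start} we may assume $i>d/6$. Put $m_0=\lceil x^2/(4d)\rceil\ge1$.

Suppose that $1\le m<m_0$. Then $m<x^2/(4d)$, so $(m+1)(d+2)\le x^2$. Lemma \ref{kraw}, with $a=m+1$, $r=m+1+N$ and $r-2k=2x$, shows that $[z^i](1-z)g_{m,N}\ge0$. Also $m_0\le d$. We may therefore discard the terms with $1\le m<m_0$ and bound the later ones by Proposition \ref{errors}:
\begin{equation}\label{reduce}
D_i\ge G_i-G_{i-1}-\frac{2V}d(A\kappa)^{m_0}.
\end{equation}
It remains to show that
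\begin{equation}\label{goal}
G_i-G_{i-1}\ge\frac Vd\,e^{-C_2m_0},
\end{equation}
because then \eqref{reduce} is positive whenever $2A\kappa<e^{-C_2}$.

All the quantities \eqref{first} are nonnegative, since $x>0$. If $x\le d/200$, we keep only those with $N\ge d/100$. Then \eqref{binomial} yields
\[
G_i-G_{i-1}\ge\frac V2\cdot\frac{4x}d\cdot\frac{e^{-400x^2/d}}{\sqrt{2d}}\ge\frac V{50d}\,e^{-1600m_0}.
\]

Now let $x>d/200$. We have $[z^i]g_{0,N}\le2b_{N+1}(x)$, so \eqref{first} gives
\[ G_i-G_{i-1}\ge\frac{2x}d\,G_i\ge\frac{G_i}{100}. \]
By \eqref{peak} and Lemma \ref{tableaux}(c), and since $G_0\le\cdots\le G_i$,
\[
2^{-d}V\frac{(i-\sqrt d)^d}{d!}\le2^{-d}\sum_{\lambda\vdash d}w_\lambda S_\lambda(i)=[z^i]\frac{G(z)}{(1-z)^{d+1}}\le(i+1)\binom{i+d}dG_i .
\]
Here $i-\sqrt d\ge d/7$ and $i<d$, so $G_i\ge56^{-d}V/d$. Since $m_0\ge d/160000$ in this range, \eqref{goal} follows again.
\end{proof}

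\section{Graphs and highly connected matroids}\label{sec:seven}

\subsection{The connectivity function}

Let $\con(S)=\rk(S)+\rk(E\smallsetminus S)-\rk(E)$. Minkowski addition of generalized permutohedra adds their submodular functions, so
\begin{equation}\label{difference}
\PP-\PP=\{w\in\mathbb R^n:w(E)=0,\ w(S)\le\con(S)\text{ for all }S\subseteq E\}.
\end{equation}
We pass from this symmetric body to $\PP$ by the following consequence of the subspace flatness theorem of Reis and Rothvoss.

\begin{teo}[\cite{reisrothvoss}]\label{rr}
There is an absolute constant $C$ such that, for every full-rank lattice and every convex body $K$ in $\mathbb R^d$, the covering radii satisfy $\mu(K)\le C\log^3(2d)\,\mu(K-K)$.
\end{teo}

Since $q\le2\mu$ by Lemma \ref{cover}, Theorem \ref{main} applies for large $n$ whenever
\begin{equation}\label{criterion}
\mu(\PP-\PP)\le\frac{6\sqrt n}{\log^4n}.
\end{equation}

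\begin{proof}[Proof of Theorem \ref{connected}]
A $k$-connected matroid satisfies $\con(S)\ge\min\{|S|,n-|S|,k-1\}$. Every real vector with coordinate sum zero is congruent modulo $\Lambda$ to a vector $w\in[-1,1]^n$. Such a vector satisfies
\[
w(S)\le\min\{|S|,n-|S|\}\le\max\Bigl\{1,\frac n{2(k-1)}\Bigr\}\con(S).
\]
By \eqref{difference}, this gives \eqref{criterion}.
\end{proof}

\subsection{Three-connected graphs}

Let $G$ be a $3$-connected graph with edge set $E$. For a set $B$ of vertices, let $e(B)$ be the number of edges with both ends in $B$, and let $c(G-B)$ be the number of components of $G-B$. Define
\[
\psi(G)=\max_{B\ne\varnothing}\frac{e(B)+c(G-B)}{|B|}.
\]
This is small when $G$ is sparse and tough.

\begin{prop}\label{psi}
The base polytope $\PP$ of the cycle matroid of $G$ satisfies $\mu(\PP-\PP)\le3\lceil\psi(G)\rceil$. Consequently, if $n$ is large and $\psi(G)\le\sqrt n/\log^4n$, then the cycle matroid is $h^*$-unimodal.
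\end{prop}

\begin{proof}
For a proper nonempty $S\subset E$, let $\partial S$ be the set of vertices meeting both $S$ and $E\smallsetminus S$. We first show that
\begin{equation}\label{boundary}
\con(S)\ge|\partial S|/6 .
\end{equation}
This is clear if $S$ or its complement is a single edge, so assume otherwise. Call the components of the two subgraphs formed by $S$ and by $E\smallsetminus S$ \emph{pieces}. Then
\[ \con(S)=|\partial S|+1-\#\{\text{pieces}\}. \]
A piece with one edge has both ends in $\partial S$. By $3$-connectivity, every other piece contains at least three vertices of $\partial S$. Each vertex of $\partial S$ lies in exactly two pieces, and these are not both single edges, because the vertex has degree at least three. So there are at most $(\frac12+\frac13)|\partial S|$ pieces, and \eqref{boundary} follows.

Put $k=\lceil\psi(G)\rceil$. For each vertex $v$, let $A_v$ be the set of pairs of edges meeting at $v$. We view these pairs as edges of the complete graph on $E$. The graph on $E$ formed by $\bigcup_{v\notin B}A_v$ has $e(B)+c(G-B)$ components. Hence
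\[
k|B|+\rk\Bigl(\bigcup_{v\notin B}A_v\Bigr)\ge n-1\qquad\text{for every set $B$ of vertices},
\]
where the rank is taken in the cycle matroid of that complete graph. Apply the defect form of Rado's theorem \cite[Section 11.2]{oxley} to $k$ copies of each $A_v$. We obtain a spanning tree on $E$ that uses at most $k$ pairs from each $A_v$.

The vectors $\mathbf e_e-\mathbf e_f$, for $\{e,f\}$ in this tree, form a basis of $\Lambda$. So every real vector with sum zero is congruent modulo $\Lambda$ to a combination $w$ of them with coefficients in $[-\frac12,\frac12]$. A pair from $A_v$ contributes to $w(S)$ only if $v\in\partial S$. Therefore
\[ w(S)\le\tfrac k2|\partial S|\le3k\con(S). \]
The proposition now follows from \eqref{difference} and \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
For nonempty $B$, each edge inside $B$ and each component of $G-B$ accounts for a different edge meeting $B$. So $\psi(G)$ is at most the maximum degree, which proves the second assertion.

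Suppose now that $G$ has no $K_{3,t}$ minor. By Mader's theorem \cite{mader}, there is an integer $a=a(t)$ such that every simple minor of $G$ has at most $a$ times as many edges as vertices. In particular $e(B)\le a|B|$.

To bound $c(G-B)$ we may assume that it is at least two. Then every component has at least three neighbors in $B$. Starting from $G[B]$, go through the components one at a time. Whenever a component has two neighbors that are not yet adjacent, use it to add the edge between them. The result is a simple minor $H$ of $G$ on $B$, so at most $a|B|$ components are used.

The neighborhood of each unused component contains a triangle of $H$. Since $H$ is $2a$-degenerate, it has at most $2a^2|B|$ triangles. No three vertices are adjacent to $t$ common components. Thus $c(G-B)\le(a+2a^2t)|B|$.

So $\psi(G)$ is bounded in terms of $t$, and Proposition \ref{psi} applies once $n$ is large.
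\end{proof}

\section{Final remarks}\label{sec:eight}

\begin{obs}
Representability was used only for the inequality \eqref{positive}. The classes $s_\lambda(\xi)$ are defined in \cite{best} for all matroids, and the identities in Theorem \ref{expansion} remain valid. Theorems \ref{main} and \ref{connected} therefore hold for every connected matroid whose numbers $w_\lambda$ are nonnegative.
\end{obs}

\begin{obs}
When the codegree is small, far less connectivity is needed than in Theorem \ref{connected}. The same proof shows that, for a suitable absolute constant $C$, every $k$-connected representable matroid with $Cq\log^3(2n)\le k\le n$ is $h^*$-unimodal.
\end{obs}

\begin{obs}
We have not made the constant $c$ explicit, so we cannot list the finitely many graphs left out of Theorem \ref{graphs}. Some natural infinite families also lie outside Theorem \ref{main}. The base polytope of $K_p$ has codegree at least $p/2$, which is of order $\sqrt d$. That of $K_{3,p}$ has codegree at least $p/2$, which is of order $d$. We do not know whether these two families are $h^*$-unimodal. Formula \eqref{hexp} holds for them, but our estimates no longer make the terms with $m\ge1$ a small perturbation.
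\end{obs}

\end{document}
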